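# The optimal sample complexity of the Stochastic Ising Block Model for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Stochastic Ising Block Model (SIBM), a hidden graph is drawn from the two-community stochastic block model with edge probabilities $a\log n/n$ and $b\log n/n$. One observes $m$ samples of an Ising model on this graph, with attraction $\beta$ on edges and repulsion $\alpha\log n/n$ on non-edges. Ye showed that a constant number of samples recovers the communities when $\alpha>b\beta$, and that $\Omega(\log^{1/4}n)$ samples are needed when $\alpha<b\beta$.

We give a necessary and sufficient condition for exact recovery for all $\alpha\ge0$, $\beta>0$ and $\sqrt a-\sqrt b\ge\sqrt2$. When $\alpha<b\beta$, recovery is possible if and only if $m/M_n\to\infty$, where $M_n=n^{\gamma+o(1)}$ is explicit and $\gamma>0$. A polynomial-time algorithm attains this threshold. On the line $\alpha=b\beta$, the sample complexity jumps from a constant to $M_n$ at an explicit temperature. We also find the limit of the optimal success probability for every fixed $m$, which settles the critical cases of Ye's theorem.

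## I. Introduction

The stochastic block model (SBM) is the standard model of a network with communities. With two equal communities and edge probabilities $a\log n/n>b\log n/n$, the communities can be recovered exactly from the graph if and only if $\sqrt a-\sqrt b\ge\sqrt2$ [ABH16, MNS16].

Often the network is hidden, and one sees only the behavior of its members. Ye [Ye20] modeled this by the SIBM, in which the data are $m$ independent samples of an Ising model on an unobserved SBM graph. For $\sqrt a-\sqrt b>\sqrt2$, the main theorem of [Ye20] has two parts.

- If $\alpha>b\beta$, then $m^*=2\lfloor\beta^*/\beta\rfloor+1$ samples suffice, for an explicit $\beta^*$. Fewer samples fail, except that $m^*-2$ and $m^*-1$ are left undecided when $\beta^*/\beta$ is an integer.
- If $\alpha<b\beta$, then $O(\log^{1/4}n)$ samples do not suffice. Finding the right order is posed as an open problem.

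The boundaries $\alpha=b\beta$ and $\sqrt a-\sqrt b=\sqrt2$ are not covered.

In this paper we settle all these cases. The main one is $\alpha<b\beta$, which includes the ordinary ferromagnetic Ising model $\alpha=0$. There the samples are almost constant vectors, and the communities show only in rare simultaneous flips of adjacent spins. The sample complexity is polynomial in $n$, and we determine it up to a constant factor.

**Related works:** From [Ye20] we take the model, the function $g$ below, the spectral localization of the samples, and the majority vote with its converse by symmetry. Zhao, Ye and Huang [ZYH21] use a related Gibbs measure as an estimator for an observed SBM. The Ising blockmodel [BRS19, LS20] has no hidden random graph. Bianchi, Jacquier and Sfragara [BJS26] study the magnetization of an Ising model on the SBM under mean-field scaling.

General structure learning algorithms such as [KM17] recover our graph from $n^{O(1)}$ samples, with no matching lower bound for the SIBM. That nearly frozen spins hide edges is the idea behind the lower bounds of [SW12, TSRD14]. Our algorithm ends with the familiar scheme of a rough estimate followed by local votes [ABH16, MNS16, WZS22]. Our converse reduces to a planted matching problem [DWXY21], to which we apply the usual second moment computation over common edges (see, e.g., [AALRS26]).

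**Organization of the paper:** Section II states the results and Section III explains them. Sections IV–VII contain the proofs, with estimates on the random graph deferred to two appendices. Section VIII lists open questions.

## II. Problem setup and main results

Throughout, $n$ is even, and $a>b>0$, $\alpha\ge0$, $\beta>0$ are constants with $\sqrt a-\sqrt b\ge\sqrt2$. Below this threshold even the graph does not determine the communities. Put
$$\ell=\log n,\quad p=a\ell/n,\quad q=b\ell/n,\quad \kappa=\alpha\ell/n,\quad J=\beta+\kappa .$$

**Definition 1 (SIBM).** Let $X\in\{\pm1\}^n$ be uniform subject to $\sum_iX_i=0$. Given $X$, the edge indicators $\xi_{ij}$ of $G$ are independent, with mean $p$ if $X_i=X_j$ and $q$ otherwise. Given $G$, the samples $\sigma^{(1)},\dots,\sigma^{(m)}\in\{\pm1\}^n$ are independent, with law proportional to $e^{\Phi(\sigma)}$, where
$$\Phi(\sigma)=\sum_{i<j}(J\xi_{ij}-\kappa)\sigma_i\sigma_j .$$

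**Definition 2 (Exact recovery).** Let $\Pi_n(m)$ be the maximum of $P(\hat X=\pm X)$ over estimators $\hat X$ that see only the samples. Exact recovery is *solvable* with $m=m(n)$ samples if $\Pi_n(m)\to1$.

**Main Problem:** *For which sequences $m(n)$ is exact recovery solvable?*

The answer involves two thresholds. For the first, let
$$g(t)=\frac{be^{2t}+ae^{-2t}}2-\frac{a+b}2+1,\qquad t_0=\frac14\log\frac ab .$$
On $[0,t_0]$, $g$ decreases from $1$ to $1-(\sqrt a-\sqrt b)^2/2\le0$. Define $\beta^\circ<\beta^*$ in this interval by $g(\beta^\circ)=1/2$ and $g(\beta^*)=0$. Set $m^*=2\lfloor\beta^*/\beta\rfloor+1$.

For the second, let $f$ and $F$ be the mass function and distribution function of the Poisson law with mean $\bar d=(a+b)\ell/2$. Let $\delta>(a+b)/2$ solve
$$\delta\log\frac{2\delta}{a+b}-\delta+\frac{a+b}2=1,$$
and put
$$\zeta=\log\frac{2\delta}{a+b},\quad \theta=\frac{(\sqrt a-\sqrt b)^2}{a+b},\quad \Delta=\delta\ell-\frac{\log \ell}{2\zeta},\quad L=\sqrt{\frac{\bar d}{\log \ell}} .$$
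Here $\Delta$ is the typical maximum degree of $G$. Define
$$u^*=\Delta+\max_{y\in\mathbb Z,\ y\le\bar d}\Big\{y-\frac{\theta\delta\ell}{\zeta}F(y)\Big\},\qquad M_n=L\,n^{-4\alpha}e^{2\beta u^*}.$$
Appendix B shows that $u^*=\Delta+\bar d-\sqrt{\bar d\log\ell}+O(L)$. Hence
$$\log M_n=\gamma\log n-\beta\sqrt{2(a+b)\log n\log\log n}+O(L),\qquad \gamma=\beta(a+b+2\delta)-4\alpha .$$

**Theorem 1.**

**Case (i): $\alpha>b\beta$, or $\alpha=b\beta$ and $\beta<\beta^\circ$.** Exact recovery is solvable if and only if $m\ge m^*$ for all large $n$. It is then solvable in $O(n)$ time.

**Case (ii): $\alpha<b\beta$, or $\alpha=b\beta$ and $\beta\ge\beta^\circ$.** Exact recovery is solvable if and only if $m/M_n\to\infty$. It is then solvable in polynomial time.

For example, $a=9$ and $b=1$ give $\gamma\approx26.96\beta-4\alpha$.

We also determine the success probability below the thresholds. Let $\rho=1$ in Case (i), $\rho=0$ if $\alpha<b\beta$, and $\rho=1/2$ if $\alpha=b\beta$ and $\beta\ge\beta^\circ$. Let $\chi=1/2$ if $\sqrt a-\sqrt b=\sqrt2$, and $\chi=1$ otherwise. With $k=\lfloor(m+1)/2\rfloor$ and $\nu=\chi\binom{2k-1}k$, define
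$$\psi(m)=\begin{cases}1&k\beta>\beta^*,\\ e^{-\nu}&k\beta=\beta^*,\ m\text{ odd},\\ (1+\nu)e^{-\nu}&k\beta=\beta^*,\ m\text{ even},\\ 0&k\beta<\beta^*.\end{cases}$$

**Theorem 2.** For fixed $m$, $\Pi_n(m)\to\rho\,\psi(m)$. In Case (ii), if $m\ge m^*$ and $m=o(M_n)$, then $\Pi_n(m)\to\rho$.

Both theorems rest on a structural result. We say that $G$ is *in phase* $\tau\in\{X,\mathbf 1\}$ if its samples are sparse perturbations of $\pm\tau$, in the sense of Definition 3 below.

**Theorem 3.** $P(G\text{ is in phase }X)\to\rho$ and $P(G\text{ is in phase }\mathbf 1)\to1-\rho$.

*Notation.* Let $V_\pm=\{i:X_i=\pm1\}$. Let $A_i$ and $B_i$ count the neighbors of $i$ with the same and the opposite label, and let $d_i=A_i+B_i$. We write $\mathbf A$ for the adjacency matrix and $e(S)$ for the number of edges inside $S$. "Whp" means with probability $1-o(1)$. Properties (G1)–(G5) of a typical graph are stated in Appendix A.

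## III. Sketch of the proof

### A. Why is $M_n$ the threshold?

In phase $\mathbf 1$, vertex $i$ disagrees with the majority with probability about $\lambda_i\approx n^{2\alpha}e^{-2\beta d_i}$. Two vertices disagree together with probability about $\lambda_i\lambda_je^{4\beta\xi_{ij}}$. So the samples reveal the degrees, and they reveal the edges with $d_i+d_j\le u$, where $e^{2\beta u}\approx mn^{4\alpha}$.

A vertex of degree $d$ therefore sees a fraction of about $F(u-d)$ of its neighbors. Their vote fails with probability about $e^{-\theta dF(u-d)}$. There are about $e^{\zeta(\Delta-d)}$ vertices of degree $d$, and $u^*$ is the value of $u$ at which the expected number of failures is of order one.

The factor $L$ in $M_n$ is the expected number of joint flips needed to identify an edge. Testing all pairs would need order $\log n$ joint flips. However, once the easy edges are known, the degrees show which vertices still miss an edge, and only $e^{O(L)}$ relevant pairs remain. The converse shows that the resulting matching problem cannot be solved with $o(L)$ joint flips per pair.

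### B. The line $\alpha=b\beta$

Here $X$ and $\mathbf 1$ have the same energy to first order. Their energy difference is asymptotically Gaussian, of order $\sqrt{n\ell}$. Flips of single spins favor $X$ by a free energy of order $n^{g(\beta)}$. If $g(\beta)>1/2$, this advantage decides the phase. Otherwise the sign of the Gaussian does.

## IV. Samples are sparse perturbations of exactly one of $\pm X$ and $\pm\mathbf 1$

Fix $\tau\in\{X,\mathbf 1\}$, and let $\tau^S$ be $\tau$ with the coordinates in $S$ flipped. Then
$$w(S):=e^{\Phi(\tau^S)-\Phi(\tau)}=\prod_{i\in S}\lambda_i\cdot\exp\Big(4\sum_{\{i,j\}\subseteq S}(J\xi_{ij}-\kappa)\tau_i\tau_j\Big),\tag{1}$$
where
$$\lambda_i=\lambda_i^X=e^{-2J(A_i-B_i)-2\kappa}\quad\text{or}\quad\lambda_i=\lambda_i^{\mathbf 1}=e^{-2Jd_i+2\kappa(n-1)}$$
according to $\tau$. The *flip set* of a sample $\sigma$ is the smaller of the two sets $S$ with $\sigma=\pm\tau^S$.

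Let $\epsilon=\min(\beta c_0,1/10)$, with $c_0$ from Appendix A. Let $n_1=n^{1-\epsilon}$, and let $C_0$ be a large constant. Call $i$ *weak* if $\lambda_i>n^{-2\epsilon}$.

**Definition 3.** $G$ is in phase $\tau$ if the following hold.

- **(P1)** All degrees are at most $C_0\ell$, and $e(S)\le C_0\sqrt\ell\,|S|$ whenever $|S|\le n/\sqrt\ell$.
- **(P2)** $\lambda_*:=\max_i\lambda_i\le(\log\ell)^{-2\beta}$. There are at most $\sqrt n$ weak vertices, and any two are at distance at least $3$. If $\tau=\mathbf 1$, there are none.
- **(P3)** Given $G$, the flip set has more than $n_1$ elements with probability at most $e^{-n^\epsilon}$.

**Lemma 1.** Assume (P1) and (P2). Let $Q$ be the law on $\{S:|S|\le n_1\}$ proportional to $w$. For fixed $k$, uniformly over $|T|\le k$,
$$Q(T\subseteq S)=\big(1+O(\lambda_*+n^{-\epsilon/2})\big)\prod_{i\in T}\lambda_i\prod_{\{i,j\}\subseteq T}e^{4\beta\xi_{ij}\tau_i\tau_j}.\tag{2}$$
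If (P3) also holds, then (2) holds for the flip set of a sample.

*Proof.* We use a Peierls argument. The product in (2) equals $(1+O(\kappa))w(T)$.

For $S\supseteq T$, let $U$ be the union of the components of $G[S]$ that meet $T$. No edge joins $U$ to $S\setminus U$, so $w(S)\le w(U)w(S\setminus U)e^{4\kappa n_1|U|}$. Hence a given $U$ occurs with probability at most $w(U)e^{4\kappa n_1|U|}$. The term $U=T$ contributes at most $(1+O(\ell n^{-\epsilon}))w(T)$.

Now let $r=|U\setminus T|\ge1$. If $U\setminus T$ contains only weak vertices, they are among the at most $k$ weak neighbors of $T$. Such sets contribute $O(\lambda_*)w(T)$.

Otherwise $U\setminus T$ contains at least $\max(1,(r-k)/2)$ vertices that are not weak. Indeed, each weak vertex of $U\setminus T$ has a non-weak neighbor in $U$, and these neighbors are distinct. A breadth-first search from $T$ encodes $U$ by a binary string of length at most $C_0\ell(k+r)$ with $r$ ones, so there are $(O(\ell))^r$ choices of $U$. By (P1), these sets contribute at most
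$$w(T)\sum_{r\ge1}e^{O(r\sqrt\ell)}\,n^{-2\epsilon\max(1,(r-k)/2)}=w(T)\,n^{-2\epsilon+o(1)} .$$
This proves the upper bound. In particular, $Q(i\in S)\le2\lambda_i$.

For the lower bound, consider the sets $S'$ with $|S'|\le n_1-k$ that avoid $T$ and its neighbors. They satisfy $w(S'\cup T)\ge w(S')w(T)e^{-4\kappa n_1k}$. Since $E_Q|S|\le2n^{1-2\epsilon}+2\sqrt n$, a union bound and Markov's inequality show that they have $Q$-probability $1-O(\lambda_*+n^{-\epsilon})$.

The last claim follows from (P3), because $w(T)\ge n^{-O(1)}$. ∎

Put $\Xi_\tau=\sum_{|S|\le n_1}w(S)$. The estimate (2) for $Q$ stays valid, uniformly in $t\in(0,1]$, when every $\lambda_i$ is multiplied by $t$. Then $t\,\partial_t\log\Xi_\tau=E_Q|S|=(1+o(1))\,t\sum_i\lambda_i$. Integrating over $t$ gives
$$\log\Xi_\tau=(1+o(1))\sum_i\lambda_i^\tau .\tag{3}$$

*Proof of Theorem 3.* Call $X$ a ground state if $\alpha\ge b\beta$, and $\mathbf 1$ a ground state if $\alpha\le b\beta$. By (G1)–(G3), whp (P1) and (P2) hold for every ground state.

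Let $x=\langle\sigma,X\rangle/n$ and $y=\langle\sigma,\mathbf 1\rangle/n$, so that $|x|+|y|\le1$. By (G1),
$$\Phi(\sigma)=\frac{n\ell}4\Big[(a-b)\beta x^2+\big((a+b)\beta-2\alpha\big)y^2\Big]+O(n\sqrt\ell).$$
The coefficient of $y^2$ exceeds that of $x^2$ by $2(b\beta-\alpha)$. Hence, if $\sigma$ is at Hamming distance more than $n\ell^{-1/3}$ from $\pm\tau$ for every ground state $\tau$, then $\Phi(\sigma)$ is below the maximum by $\Omega(n\ell^{2/3})$. Such configurations have total probability at most $e^{-n}$.

Next let $\tau$ be a ground state and $n_1<|S|\le n\ell^{-1/3}$. By (G1), the exponent in (1) is $O(\ell^{2/3}|S|)$, so $w(S)\le n^{-3\epsilon|S|/2}$. The sets of size $r$ in this range have total weight at most $(en/r)^rn^{-3\epsilon r/2}\le e^{-r}$. This proves the theorem when $\alpha\neq b\beta$.

Let $\alpha=b\beta$. The logarithm of the ratio between the masses of the $n_1$-neighborhoods of $\pm\mathbf 1$ and $\pm X$ is
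$$\Phi(\mathbf 1)-\Phi(X)+\log\Xi_{\mathbf 1}-\log\Xi_X .\tag{4}$$
If (4) exceeds $n^{1/4}$ in absolute value, its sign determines the phase.

We have $\Phi(\mathbf 1)-\Phi(X)=2Je_\times-\kappa n^2/2$, where $e_\times\sim\mathrm{Bin}(n^2/4,q)$ counts the edges between the communities. The mean of this difference is $O(\ell^2)$. After division by $\beta\sqrt{bn\ell}$, it converges to a standard normal law. Also $\lambda_i^{\mathbf 1}\le e^{-2\beta(d_i-b\ell)}$, and for fixed $t>0$,
$$E\sum_ie^{-2t(d_i-b\ell)}=(1+o(1))\,n^{g(t)-b(\sinh2t-2t)}=o(n^{g(t)}).\tag{5}$$

If $\beta<\beta^\circ$, then (3) and (G5) give $\log\Xi_X=(1+o(1))n^{g(\beta)}$ with $g(\beta)>1/2$. This term dominates (4), so $G$ is whp in phase $X$.

If $\beta\ge\beta^\circ$, note that $A_i-B_i$ and $d_i-b\ell$ are positive by (G2). We may therefore bound both sums in (3) by applying (G5) and (5) at $t=\beta^\circ$. Both are $O(\sqrt n)$ whp. The Gaussian term dominates (4), and each phase has probability $1/2+o(1)$. ∎

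## V. The optimal success probability in phase $X$ is $\psi(m)$

We use the algorithm of [Ye20]: align the signs of the samples with $\sigma^{(1)}$ and take a majority vote in each coordinate. We break ties uniformly among the choices that make the output balanced.

**Proposition 1.** Suppose $\rho>0$ and $m$ is fixed. Conditionally on phase $X$, the success probability of this algorithm tends to $\psi(m)$, and no estimator does asymptotically better.

*Proof.* Let $S_1,\dots,S_m$ be the flip sets. For $R\subseteq[m]$, let $T_R^\pm$ count the $i\in V_\pm$ with $\{t:i\in S_t\}=R$. Whp $T_\emptyset^\pm=n/2-o(n)$.

Fix a bounded tuple of distinct vertices $i$ and nonempty sets $R_i$. By Lemma 1 and inclusion–exclusion, the probability given $G$ that each $i$ has pattern $R_i$ is $O(\prod_i\lambda_i^{|R_i|})$. It is $(1+o(1))\prod_i\lambda_i^{|R_i|}$ if no two of the vertices are adjacent. By (P1) and (P2), the sum of $\lambda_j$ over any closed neighborhood is $o(1)$. So adjacent and repeated vertices are negligible in factorial moments.

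Since $\lambda_i=(1+o(1))e^{-2\beta(A_i-B_i)}$, property (G5) now gives:

- If $|R|\beta<\beta^*$, then $T_R^\pm\to\infty$ in probability, by the second moment method.
- The $T_R^\pm$ with $|R|\beta=\beta^*$ converge to independent Poisson variables of mean $\chi/2$.
- If $|R|\beta>\beta^*$, then $T_R^\pm=0$ whp, because $\sum_i\lambda_i^{|R|}=O(\lambda_*^{|R|-\beta^*/\beta})=o(1)$.

The vote is correct at every vertex that is flipped in fewer than $k$ samples. This gives success probability tending to $1$ if $k\beta>\beta^*$, and to $e^{-\nu}$ if $k\beta=\beta^*$ and $m=2k-1$.

If $k\beta=\beta^*$ and $m=2k$, the numbers $T^\pm$ of ties in $V_\pm$ converge to independent Poisson variables of mean $\nu$. The success probability then tends to
$$E\binom{T^++T^-}{T^+}^{-1}=e^{-2\nu}\sum_{r\ge0}(r+1)\frac{\nu^r}{r!}=(1+\nu)e^{-\nu}.\tag{6}$$

For the converse, reveal the aligned samples $X^{S_t}$ and all the numbers $T_R^\pm$. A vertex of $V_+$ with pattern $R$ shows the same column of spins as a vertex of $V_-$ with pattern $R^c$. The model, conditioned on phase $X$, is invariant under permutations of the vertices. So $X$ is conditionally uniform on a set of size
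$$\prod_R\binom{T_R^++T_{R^c}^-}{T_R^+}.$$
If $k\beta<\beta^*$, the factors with $|R|=k$ diverge, and the success probability tends to $0$. If $k\beta=\beta^*$ and $m=2k-1$, the product diverges whenever some vertex is flipped $k$ times, since then $|R^c|=k-1$. This gives the bound $e^{-\nu}$.

Finally, let $k\beta=\beta^*$ and $m=2k$. Let $Y$ denote the aligned samples with the tied columns erased. The expected number of tied vertices having a neighbor in some $S_t$ is $o(1)\sum_i\lambda_i^k=o(1)$. Suppose there are no such vertices. By (1), given $(X,G,Y)$, all ways of filling in the tied columns then have the same probability up to a factor $1+o(1)$.

Thus the samples can be simulated from $Y$ up to total variation $o(1)$. Given $Y$ and the labels of the untied vertices, the labels of the tied vertices are exchangeable. So (6) is also an upper bound. ∎

## VI. Exact recovery in polynomial time in phase $\mathbf 1$ when $m/M_n\to\infty$

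In phase $\mathbf 1$, the flip set of a sample is its minority set, which is observable. Let $N_i$ count the samples in which $i$ is flipped, and $N_{ij}$ those in which both $i$ and $j$ are flipped. Define
$$\mu(y)=mn^{4\alpha}e^{-2\beta y}=(m/M_n)\,L\,e^{2\beta(u^*-y)} .$$
Given $G$, these counts are binomial. By Lemma 1, up to factors $1+O(n^{-\epsilon/2})$,
$$EN_i=mn^{2\alpha}e^{-2\beta d_i},\qquad EN_{ij}=e^{4\beta\xi_{ij}}\mu(d_i+d_j).\tag{7}$$
To *test* a pair means to accept it as an edge if $N_{ij}\ge e^{2\beta}\mu(d_i+d_j)$. By the Chernoff bound, a test errs with probability at most $e^{-c_1\mu(d_i+d_j)}$, where $c_1=c_1(\beta)>0$.

By discarding samples we may assume $M_n\le m\le\ell M_n$. Let $u$ be the largest integer with $\mu(u)\ge12\zeta L/c_1$, and let $u_0=u-\lceil\beta^{-1}\log\ell\rceil$. Then
$$u-u^*=\frac1{2\beta}\log\frac m{M_n}+O(1),\qquad \mu(u_0)\ge\ell^2 .$$
The constant $\eta$ is defined in Appendix A.

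**Algorithm 1.**

1. Estimate $d_i$ by the integer nearest to $\frac1{2\beta}\log(mn^{2\alpha}/N_i)$. Use these values below.
2. Test all pairs with $d_i+d_j\le u_0$.
3. Let $H=\{i:d_i\ge\Delta-4L\}$. Let $U$ be the set of $j$ with $d_j\le u-\Delta+4L$ that have fewer than $d_j$ accepted edges. Test the pairs in $H\times U$ with $u_0<d_i+d_j\le u$.
4. Let $\mathbf A'$ be the matrix of accepted edges on $V_0=\{i:d_i\le\Delta-\eta\ell\}$. Label $V_0$ by the signs of a top eigenvector of $\mathbf A'-\frac{p+q}2\mathbf 1\mathbf 1^T$. Then perform $\lceil\ell\rceil$ rounds of simultaneous majority updates along the edges of $\mathbf A'$.
5. Label each $i\notin V_0$ by the majority of its accepted neighbors.

**Proposition 2.** Suppose $\rho<1$. Conditionally on phase $\mathbf 1$, Algorithm 1 fails with probability $O\big((M_n/m)^{\zeta/(2\beta)}\big)+o(1)$.

*Proof.* **Steps 1 and 2.** By (G2) and (7), $EN_i\ge n^{\beta(a+b)-2\alpha-o(1)}\ge n^{\beta(a-b)-o(1)}$. So whp all degrees are found. Each test in Step 2 errs with probability at most $e^{-c_1\ell^2}$, so whp none errs.

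**Step 3.** Let $H'=\{i:d_i\ge\Delta-5L\}$. By (8) in Appendix A and Markov's inequality, whp $|H'|\le\ell e^{5\zeta L}$. If $j\in U$ and $i\notin H'$, then $d_i+d_j<u-L\le u_0$, so this pair was tested in Step 2. Hence every vertex of $U$ has a neighbor in $H'$, and $|H||U|\le e^{11\zeta L}$.

When Steps 1 and 2 are correct, $H\times U$ is determined by $G$. Each test on it errs with probability at most $e^{-12\zeta L}$, so whp none errs. Consequently, for $i\in H$ the accepted neighbors are exactly the neighbors $j$ with $d_i+d_j\le u$. For $i\notin H\cup V_0$, the same holds with $u_0$ in place of $u$.

**Step 4.** Let $\mathcal B$ and $\mathcal W$ be as in (G3) and (G4). We have $V_0^c\subseteq\mathcal B$ and $u_0=\Delta+\bar d-o(\ell)$. So every edge from $V_0$ to $\mathcal B^c$ is accepted and lies inside $V_0$. Thus each vertex of $V_0$ loses at most $z$ edges in $\mathbf A'$, and those in $\mathcal W$ lose none. By (G1), on $V_0$,
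$$\Big\|\mathbf A'-\tfrac{p+q}2\mathbf 1\mathbf 1^T-\tfrac{p-q}2XX^T\Big\|=O(\sqrt\ell).$$
The matrix $\frac{p-q}2XX^T$ has norm $\Theta(\ell)$. By the Davis–Kahan theorem, the initial labeling has $O(n/\ell)$ errors, after a global change of sign.

Let $T$ and $T'$ be the sets of errors in $V_0\setminus\mathcal W$ before and after a round. A vertex has at most one neighbor in $\mathcal W$, so each vertex of $T'$ has at least $c_0\ell/3$ neighbors in $T$. By (G1),
$$c_0\ell|T'|/3\le p|T||T'|+O\big(\sqrt{\ell|T||T'|}\big).$$
For $|T|=O(n/\ell)$ this gives $|T'|=O(|T|/\ell)$. Hence $V_0\setminus\mathcal W$ is labeled correctly after $o(\ell)$ rounds. One more round corrects $V_0\cap\mathcal W$, since $A_i>B_i$ for all $i$.

**Step 5.** The accepted neighbors of $i\notin V_0$ have degree at most $\bar d+\eta\ell$. They therefore lie in $V_0$ and are labeled correctly. It remains to bound the probability, over the SBM, that some vote fails.

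Condition on $d_i=d\le\Delta+L$. Except with probability $O(\ell^3/n)$, the neighbors of $i$ span no edge. Their edges to the remaining vertices are independent. Thus, up to total variation $n^{-1+o(1)}$, the neighbors have independent labels, equal to $X_i$ with probability $a/(a+b)$, and independent degrees with law $1+\mathrm{Poisson}(\bar d)$.

The margin of the vote then has the law of the variable $Z_{d,u}$ of Lemma 4 if $i\in H$, and of $Z_{d,u_0}$ otherwise. The approximation errors sum to $n^{o(1)}P(d_i>\Delta-\eta\ell)=o(1)$. By Lemma 4(a) and (b), the expected number of failed votes is $O(e^{-\zeta(u-u^*)})+o(1)$. ∎

## VII. Exact recovery is not solvable in phase $\mathbf 1$ when $m=O(M_n)$

We first show that a weak planted matching hides the label of any one partner.

**Lemma 2.** Let $\mathbf w=(w_1,\dots,w_K)$ be i.i.d. random elements, each carrying a label $\pm1$ and an intensity in $(0,\bar\mu]$. Let $\pi$ be an independent uniform permutation of $[K]$. Given these, let $N_{rj}$ be independent Poisson variables whose mean is the intensity of $w_j$, multiplied by $e^{4\beta}$ if $j=\pi(r)$. Let $Y_r$ be the label of $w_{\pi(r)}$, and let $R=\exp(\bar\mu(e^{4\beta}-1)^2)$. Then
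$$I(Y_1;\mathbf w,N)\le\frac{2R+\log(K+1)}K .$$

*Proof.* Given $\mathbf w$, the vector $Y$ is uniform among vectors with a given sum. Hence $I(Y;\mathbf w)\le\log(K+1)$.

Given $(Y,\mathbf w)$, the permutation $\pi$ consists of two independent uniform bijections, one for each label. Let $\pi'$ be a conditionally independent copy. Let $P_0$ be the law of $N$ with no factor $e^{4\beta}$, which depends only on $\mathbf w$. Under $P_0$, the likelihood ratio of $N$ given $(Y,\mathbf w)$ has second moment at most
$$E\,R^{|\{r:\pi(r)=\pi'(r)\}|}\le e^{2(R-1)} .$$
Here we used that a uniform permutation of any finite set satisfies $ER^{\#\text{fixed points}}\le e^{R-1}$. By Jensen's inequality, the Kullback–Leibler divergence from $P_0$ is at most $2R$. So $I(Y;N\mid\mathbf w)\le2R$.

The $Y_r$ are independent and play symmetric roles, so $K\,I(Y_1;\mathbf w,N)\le I(Y;\mathbf w,N)$. ∎

**Proposition 3.** Suppose $\rho<1$. There is $c>0$ such that, for every fixed $t>0$ and $m\le tM_n$, every estimator satisfies
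$$\limsup_{n\to\infty}P(\hat X=\pm X\mid\text{phase }\mathbf 1)\le(1+\nu_t)e^{-\nu_t},\qquad \nu_t=c\,t^{-\zeta/(2\beta)} .$$

*Proof.* We may take $m=\lfloor tM_n\rfloor$. Let $u$ now be the smallest integer with $(e^{4\beta}-1)^2\mu(u)\le\zeta L/4$. Then $u-u^*=\frac1{2\beta}\log t+O(1)$. Let $\mathcal I$ be the interval in Lemma 4(c), and put $v_d=F(u-d-1)$.

**Step 1: an equivalent model for the edges at high-degree vertices.** In this proof let $H=\{i:d_i\in\mathcal I\}$. Let $G^-$ be the graph induced on $H^c$, with degrees $d_j^-$. Reveal
$$\mathcal F=\big(H,\ (d_i)_{i\in H},\ X_{H^c},\ G^-\big).$$
A *configuration* assigns $d_i$ neighbors in $H^c$ to each $i\in H$. It is *admissible* if no vertex is used twice and every vertex used has $d_j^-<\min\mathcal I-1$. Whp the following hold.

1. The edges of $G$ at $H$ form an admissible configuration.
2. For each $d\in\mathcal I$, each community has $(1+o(1))nf(d)/2=e^{(\zeta+o(1))L}$ vertices of degree $d$. Only $n^{o(1)}$ vertices have degree at least $\min\mathcal I-1$.
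3. For each $d\in\mathcal I$, the fraction of $j\in V_\pm\setminus H$ with $d_j^-\le u-d-1$ is $v_d+O(n^{-1/3})$.

For the first claim, the expected number of pairs of vertices of degree at least $\min\mathcal I$ within distance two is $n^{-1+o(1)}$, by (8). The counts in the other two claims follow from (8) and the inequalities of Markov and Chebyshev, since $d_i$ and $d_j$ are independent given $\xi_{ij}$. The variances are $O(nf(d)+pn^2f(d)^2)$ and $O(n\ell)$ respectively. Deleting $H$ changes only $n^{o(1)}$ degrees.

Condition on $\mathcal F$ and on the first claim. Every admissible configuration is possible, together with every $X_H$ having the sum forced by balance. Their probabilities are proportional to $\big(\frac{p(1-q)}{q(1-p)}\big)^h$, where $h$ counts the edges at $H$ that join equal labels.

Compare this law with the following *slot model*. Choose $X_H$ uniformly with the prescribed sum, and give $d_i$ slots to each $i\in H$. Fill the slots independently as follows.

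- A slot at $i$ is *visible* with probability $v_{d_i}$ and *hidden* otherwise.
- Independently, its *type* is $X_i$ with probability $a/(a+b)$ and $-X_i$ otherwise.
- Its endpoint is uniform among the $j\notin H$ whose label is the type, subject to $d_i+d_j^-+1\le u$ for a visible slot and $d_i+d_j^-+1>u$ for a hidden slot.

We have $v_d\asymp L/\ell$ by Lemma 4. So a slot chooses a given $j$ with probability $(1+O(n^{-1/4}))\frac2n\cdot\frac a{a+b}$ if $X_j=X_i$, and likewise with $b$ in the numerator otherwise. There are $n^{o(1)}$ slots. Hence the outcome is admissible with probability $1-n^{-1+o(1)}$, and the two laws are within $o(1)$ in total variation. We work in the slot model from now on.

Let $\mathcal A$ be the event, determined by $\mathcal F$, that some admissible configuration gives a graph in phase $\mathbf 1$. Changing the admissible configuration changes each degree by at most $1$, each $e(S)$ by at most $|S|$, and $\Phi$ by at most $n^{o(1)}$. So on $\mathcal A$, every admissible configuration gives a graph in phase $\mathbf 1$ with constants $\epsilon/2$ and $2C_0$. Lemma 1 applies to all these graphs. By Theorem 3, $\mathcal A$ differs from the event of phase $\mathbf 1$ by probability $o(1)$. We assume $\mathcal A$.

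**Step 2: tied vertices.** Let $T$ be the set of $i\in H$ whose visible types sum to zero. The events $\{i\in T\}$ are independent of each other and of $X_H$, and have probabilities $P(Z_{d_i,u}=0)=o(1)$. By Lemma 4(a) and (c), their total probability is of order $t^{-\zeta/(2\beta)}$. Also, $H$ is asymptotically balanced. So the numbers $T^\pm=|T\cap V_\pm|$ are asymptotically independent Poisson variables, with a common bounded mean that is at least $\nu_t$ for a suitable $c$.

Reveal also the visible slots, their endpoints, and the labels on $H\setminus T$. The visible data at a tied vertex have the same likelihood under both labels. Hence $X_T$ is conditionally uniform among $\binom{T^++T^-}{T^+}$ assignments.

We claim that whp the laws of the samples under any two such assignments are within $o(1)$ in total variation. The proposition then follows from (6), since $(1+\nu)e^{-\nu}$ is decreasing.

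**Step 3: the hidden slots do not reveal $X_T$.** Put $K=\lceil e^{\zeta L/2}\rceil$. Whp $T$ has at most $\ell^2$ hidden slots. Whp there are also, for each $d\in\mathcal I$ and each label, at least $K$ untied vertices of that degree and label that have a hidden slot.

We pass from one assignment to the other by changing the laws of the hidden slots at $T$, one at a time. Consider one change, at a vertex $i_1$ of degree $d$, from the law for label $x$ to the law for label $-x$. Choose untied vertices $i_2,\dots,i_K$ of degree $d$ and label $x$, and one hidden slot at each. Reveal all slots other than these $K$. Reveal also the $K$ endpoints, listed in random order as $\mathbf w$, and let $i_r$ be joined to $w_{\pi(r)}$.

Before the change, $\mathbf w$ is i.i.d. and $\pi$ is independent and uniform. The change alters only the law of the label $Y_1$ of $w_{\pi(1)}$. It does not alter the conditional law of anything else given $Y_1$. Under both laws, the configuration is admissible with probability $1-n^{-1+o(1)}$.

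Let $N=(N_{i_rw_j})_{r,j\le K}$. For any sample with minority set $S$,
$$\sigma_i\sigma_j=1-2\cdot\mathbb 1[i\in S]-2\cdot\mathbb 1[j\in S]+4\cdot\mathbb 1[i,j\in S].$$
Summing over the matching, we see that the weight of the samples depends on $\pi$ only through $\exp(4J\sum_rN_{i_rw_{\pi(r)}})$. Thus, given $\mathbf w$ and the other slots, $N$ is a sufficient statistic for $\pi$. It is enough to compare the two laws of $(\mathbf w,N)$.

Give $w_j$ the intensity $\mu(d+d^-_{w_j}+1)\le\mu(u)=O(L)$. By Lemma 1, one sample contributes to a given entry of $N$ with probability $(1+n^{-\Omega(1)}O(1))/m$ times the corresponding mean in Lemma 2. Contributing to two entries requires a third flipped vertex. By Lemma 1 for triples, this has total probability at most $K^3Ln^{-\Omega(1)}/m$.

So the contribution of one sample is within total variation
$$K^3Ln^{-\Omega(1)}/m+O\big((K^2L/m)^2\big)$$
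of independent Poisson variables with $1/m$ times those means. Now sum over the $m=n^{\Omega(1)}$ samples, and recall that $K=n^{o(1)}$. The law of $N$ is within $n^{-\Omega(1)}$ of the law in Lemma 2.

Our choice of $u$ gives $R\le\sqrt K$, so Lemma 2 gives $I(Y_1;\mathbf w,N)=O(K^{-1/2})$. Both values of $Y_1$ have probability at least $b/(a+b)$. By Pinsker's inequality, the two conditional laws of $(\mathbf w,N)$ given $Y_1$ are within $O(K^{-1/4})$. Each change therefore costs $O(K^{-1/4})+n^{-\Omega(1)}$ in total variation. There are at most $\ell^2$ changes, and $\ell^2K^{-1/4}\to0$. This proves the claim. ∎

*Proof of Theorems 1 and 2.* By Theorem 3, whp $G$ is in exactly one phase. The phase can be read from whether $|\sum_i\sigma_i^{(1)}|>n/2$.

In phase $X$, Proposition 1 gives the limit $\psi(m)$, which equals $1$ exactly when $m\ge m^*$. If more than $m^*$ samples are given, we use only $m^*$ of them.

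In phase $\mathbf 1$, Proposition 2 gives success whp when $m/M_n\to\infty$. By Proposition 3, the success probability stays bounded away from $1$ along any subsequence with $m=O(M_n)$, and it tends to $0$ when $m=o(M_n)$.

Weighting the two phases by $\rho$ and $1-\rho$ gives both theorems. ∎

## VIII. Future directions

We have not determined the behavior of $\Pi_n(m)$ when $m/M_n$ tends to a positive constant, beyond the bounds in Propositions 2 and 3. Algorithm 1 uses the model parameters, and it would be good to remove this dependence. The case of more than two communities also remains open in the magnetized phase.

## Appendix A. Properties of a typical graph

For $\bar d\le d=O(\ell)$ we have $P(d_i=d)=(1+O(\ell^2/n))f(d)$. The function $x\log\frac{2x}{a+b}-x+\frac{a+b}2$ is convex, with value $1$ and slope $\zeta$ at $x=\delta$. Stirling's formula therefore gives
$$nf(d)=O(e^{\zeta(\Delta-d)}),\qquad\text{and}\qquad nf(d)\asymp e^{\zeta(\Delta-d)}\ \text{ if }|d-\Delta|=O(L).\tag{8}$$
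Put $\eta=\min\{(\delta-\frac{a+b}2)/4,\ \theta\delta/(12\zeta)\}$.

**Lemma 3.** There are constants $c_0,z>0$ such that the following hold whp.

- **(G1)** $\|\mathbf A-E[\mathbf A\mid X]\|=O(\sqrt\ell)$.
- **(G2)** For all $i$, $(b+c_0)\ell\le d_i\le\Delta+L$ and $A_i-B_i\ge\log\log\ell$.
- **(G3)** The set $\mathcal W=\{i:A_i-B_i<c_0\ell\}$ has at most $\sqrt n$ elements, and any two are at distance at least $3$.
- **(G4)** The set $\mathcal B=\{j:d_j>\bar d+\eta\ell/2\}$ has at most $n/\ell$ elements. Every vertex has at most $z$ neighbors in $\mathcal B$, and vertices of $\mathcal W$ have none.
- **(G5)** For any fixed $t\in(0,\beta^*]$, we have $\sum_{i\in V_\pm}e^{-2t(A_i-B_i)}=(\chi_t/2+o(1))n^{g(t)}$, where $\chi_t=1/2$ if $t=t_0$ and $\chi_t=1$ otherwise.

Note that $\chi_{\beta^*}=\chi$. A version of (G5) for $\sqrt a-\sqrt b>\sqrt2$ appears in [Ye20].

*Proof.* Property (G1) is [LR15, Theorem 5.2]. That theorem states that, for independent edges with probabilities at most $D/n$ and $D=\Omega(\log n)$, one has $\|\mathbf A-E\mathbf A\|=O(\sqrt D)$ whp.

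The upper bound on the degrees follows from (8) and a Chernoff bound for degrees above a large multiple of $\ell$. For the lower bound, the Chernoff bound gives $P(d_i\le(b+c_0)\ell)\le n^{\omega+o(1)}$, where
$$\omega=b-\frac{a+b}2+(b+c_0)\log\frac{a+b}{2b}.$$
For $r=\sqrt{a/b}>1$ we have $(r^2+1)/2<e^{r-1}$. Hence, for small $c_0$, $\omega<\sqrt{ab}-\frac{a+b}2\le-1$.

Next, $Ee^{-2t(A_i-B_i)}=(1+o(1))n^{g(t)-1}$. Under the law tilted by $e^{-2t(A_i-B_i)}$, the variables $A_i$ and $B_i$ are independent binomials, with means $ae^{-2t}\ell/2+o(1)$ and $be^{2t}\ell/2+o(1)$. Their difference has point masses $O(\ell^{-1/2})$. Taking $t=t_0$ and using $g(t_0)\le0$, we get
$$P(A_i-B_i\le y)=O\big(e^{2t_0y}/(n\sqrt\ell)\big).$$
This completes (G2), and gives $P(i\in\mathcal W)\le n^{-1+2t_0c_0}$. The Chernoff bound also gives $P(j\in\mathcal B)\le n^{-c'}$, with $c'>0$ independent of $c_0$.

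For a bounded set of vertices, ignoring the edges among them changes their variables $A_i,B_i$ by $O(1)$ and makes these variables independent. Up to factors $n^{o(1)}$, we thus get the following bounds on expected numbers:

- $n^{-1+4t_0c_0}$ for pairs in $\mathcal W$ within distance two;
- $n^{2t_0c_0-c'}$ for edges from $\mathcal W$ to $\mathcal B$;
- $n^{1-c'z}$ for vertices with $z$ neighbors in $\mathcal B$.

For small $c_0$ and large $z$, Markov's inequality gives (G3) and (G4).

For (G5), we may by (G2) replace each summand by
$$Y_i=e^{-2t(A_i-B_i)}\,\mathbb 1[A_i-B_i\ge\log\log\ell].$$
The central limit theorem under the tilted law gives $EY_i=(\chi_t+o(1))n^{g(t)-1}$. Also $EY_i^2=o(EY_i)$. Given $\xi_{ij}$, the variables $Y_i$ and $Y_j$ are independent, with means $O(n^{g(t)-1})$. So their covariance is $O(pn^{2g(t)-2})$. Since $g(t)\ge0$, the sum has variance $o(n^{2g(t)})$, and Chebyshev's inequality applies. ∎

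## Appendix B. The expected number of failed votes

For integers $d$ and $u$, put $v=F(u-d-1)$. Let $Z_{d,u}$ be a sum of $d$ independent variables, each equal to $+1$ with probability $va/(a+b)$, to $-1$ with probability $vb/(a+b)$, and to $0$ otherwise.

**Lemma 4.** We have $u^*=\Delta+\bar d-\sqrt{\bar d\log\ell}+O(L)$. Let $s=u-u^*=O(\log\ell)$. Then $v\asymp L/\ell$ for $|d-\Delta|\le4L$, and the following hold with constants independent of $s$.

(a) $\sum_{|d-\Delta|\le4L}nf(d)P(Z_{d,u}\le0)=O(e^{-\zeta s})$.

(b) $\sum_{\Delta-\eta\ell<d<\Delta-4L}nf(d)P(Z_{d,u}\le0)=o(1)$.

(c) There is an interval $\mathcal I$ of $O(\sqrt L)$ integers, all of the form $\Delta-(1+o(1))L$, such that $\sum_{d\in\mathcal I}nf(d)P(Z_{d,u}=0)=\Omega(e^{-\zeta s})$.

*Proof.* Put $\Lambda=\theta\delta\ell$ and $\varphi(y)=\zeta y-\Lambda F(y)$. The increments $\zeta-\Lambda f(y)$ of $\varphi$ decrease for $y\le\bar d$. So a maximizer $y^*$ over $y\le\bar d$ satisfies $\Lambda f(y^*)\le\zeta\le\Lambda f(y^*+1)$.

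By Stirling's formula, $f(\bar d-h\sqrt{\bar d})\asymp\ell^{-1/2}e^{-h^2/2}$ for $h=O(\sqrt{\log\ell})$. Hence $y^*=\bar d-\sqrt{\bar d\log\ell}+O(L)$. For $|y-y^*|=O(L)$ we have $f(y)/f(y-1)=\bar d/y=1+(1+o(1))/L$, and this ratio is larger for smaller $y$. In this range it follows that
$$\Lambda f(y)=(1+o(1))\,\zeta e^{(y-y^*)/L},\qquad F(y)=(1+o(1))\,Lf(y).\tag{9}$$
The second differences of $\varphi$ in this range are therefore $-\Theta(1/L)$, and
$$\varphi(y^*)-\varphi(y)=\Theta\big((y-y^*)^2/L\big)+O(1).\tag{10}$$
Also $u^*=\Delta+\varphi(y^*)/\zeta=\Delta+y^*-(1+o(1))L$, which proves the first claim.

Write $d=\Delta-x$ and $y=u-d-1$, so that $v=F(y)$. Then
$$y=y^*+x-(1+o(1))L,\qquad \zeta x-\Lambda F(y)=\varphi(y)-\varphi(y^*)-\zeta s+\zeta .\tag{11}$$

Tilting by $(b/a)^{Z/2}$ gives
$$P(Z_{d,u}=-j)=(1-\theta v)^d(b/a)^{j/2}\,\tilde P(Z=-j).$$
Under $\tilde P$, the summands are symmetric and are nonzero with some probability $v'\asymp v$.

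Let $|x|\le4L$. By (9) and (11), $v\asymp L/\ell$. Fourier inversion gives
$$\max_j\tilde P(Z=j)=\tilde P(Z=0)=\frac1{2\pi}\int_{-\pi}^{\pi}\big(1-v'(1-\cos h)\big)^d\,dh\asymp L^{-1/2}.$$
Since $L^2/\ell\to0$, we also have $(1-\theta v)^d=e^{-\Lambda v+o(1)}$. Combining this with (8) and (11),
$$nf(d)P(Z_{d,u}\le0)\asymp nf(d)P(Z_{d,u}=0)\asymp L^{-1/2}e^{-\zeta s}e^{\varphi(y)-\varphi(y^*)} .$$
Summing by means of (10) proves (a). Taking $\mathcal I=\{d:|y-y^*|\le\sqrt L\}$ proves (c).

For (b), we claim that $\Lambda F(y)\ge4\zeta x$ for $4L<x<\eta\ell$. At $x=4L+O(1)$ this follows from (9) and (11), because $e^3>16$. From there on, the increments $\Lambda f(y)$ exceed $4\zeta$ until $y$ reaches $\bar d$. After that $F(y)\ge1/3$, and the claim follows from the choice of $\eta$.

Since $d\ge\delta\ell/2$, we conclude that $P(Z_{d,u}\le0)\le e^{-\theta dv}\le e^{-2\zeta x}$. By (8), the sum in (b) is $O(e^{-4\zeta L})$. ∎
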